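# Walls for perverse coherent systems of arbitrary rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider perverse coherent systems $W\otimes\mathcal O_Y\to F$ with $\dim W$ arbitrary, on the resolved conifold and on the other toric small crepant resolutions of $x_1x_2=x_3^{n_0}x_4^{n_1}$. For every class and every stability parameter, we prove that a semistable system exists if and only if an explicit star-shaped quiver without relations has a semistable representation of that class. This determines all walls in every rank. For a primitive class and a generic parameter, the moduli space is non-empty exactly when its Donaldson–Thomas invariant is non-zero.

## Introduction

Let $Y$ be the resolved conifold. A *perverse coherent system* consists of a perverse coherent sheaf $F$ with compact support, a finite dimensional vector space $W$, and a map $W\otimes\mathcal O_Y\to F$. We call $\dim W$ its *rank*. Nagao and Nakajima [NN] constructed moduli spaces of semistable systems of any rank. In rank one they found all walls and computed the Donaldson–Thomas (DT) invariants in every chamber [NN, Theorems 3.5, 3.12, 3.15].

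We remove the restriction on the rank. The answer is given by a quiver $Q^\star$ without relations. It has a central vertex, carrying $W$, and leaves indexed by the roots of an affine root system. The results are

(a) a semistable system of a given class exists if and only if $Q^\star$ has a semistable representation of that class, and so the walls for each class are given by a finite numerical test (Theorems 4.3 and 4.4);

(b) the motivic DT invariant in any chamber is a sum, without cancellation, of intersection Poincaré polynomials of moduli spaces for $Q^\star$ (Theorem 4.2).

Both hold for the toric small crepant resolutions of $x_1x_2=x_3^{n_0}x_4^{n_1}$.

The counting problem has been much studied. The rank one formula was extended to these toric 3-folds in [Na1] and made motivic in [MMNS, MN]. Cazzaniga and Ricolfi [CR] treat systems with a fixed basis of $W$, whose walls are those of rank one. Chuang, Diaconescu and Pan [CDP] compute rank two invariants and point out a recursion for higher rank. Nagao [Na2] expresses numerical higher rank invariants through quivers without relations, also for the conifold. Thus the idea of $Q^\star$ is his, and (b) is a motivic form of it, obtained by combining [MMNS, MN] with [MR].

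The main new result is (a). A wall-crossing formula shows that a moduli space is non-empty when its invariant is non-zero, but it says nothing when the invariant vanishes. Nor are the moduli spaces of systems isomorphic to those of $Q^\star$; they can have larger dimension (Example 4.5). The reason is that stable objects on a wall can have extensions in both directions, while the invariants see only the difference of the two dimensions.

We therefore prove a *wall-crossing inequality* (Proposition 3.7). It bounds the stable objects on one side of a wall by the Schur roots of a quiver built from the stable objects on the other side. Parameters are moved in the direction of the attractor flow [De], as for the scattering diagrams of [Br2]. The other ingredients are the theory of generic representations [Ka, Sc] and spherical twists [ST].

We fix notation in §1. Quivers without relations are treated in §2, and the inequality is proved in §3. The theorems are deduced in §4.

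## 1. Perverse coherent systems of arbitrary rank

### 1.1. Framed quivers with potential

All modules are finite dimensional over $\mathbb C$. The Euler form of a quiver is
$$\chi(k,k')=\sum_i k_ik'_i-\sum_{i\to j}k_ik'_j .$$
An object $E$ is a *brick* if $\operatorname{End}E=\mathbb C$, and *rigid* if $\operatorname{Ext}^1(E,E)=0$.

Let $Q$ be a finite symmetric quiver with a vertex $0$ and a potential $\omega$. Let $\tilde Q$ be obtained by adding a vertex $\infty$ and one arrow $\infty\to0$. Denote the Jacobi algebras by $A$ and $\tilde A$. The *class* of an $\tilde A$-module is its dimension vector $\gamma=(r,v)\in\mathbb Z\oplus\mathbb Z^{Q_0}$, and $|\gamma|$ is its total dimension. Put $w=r+v_0$ and
$$\langle\gamma,\gamma'\rangle=w(\gamma)r(\gamma')-r(\gamma)w(\gamma')=\chi(\gamma,\gamma')-\chi(\gamma',\gamma).\tag{1.1}$$
The category $\tilde A\text{-mod}$ is the heart of a bounded t-structure on the finite dimensional derived category $\mathcal D$ of the Ginzburg algebra. This category is 3-Calabi–Yau [Ke], and its Euler form is (1.1) [JS, Theorem 7.6].

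### 1.2. Stability and walls

Let $\theta$ be a real linear form on classes. A non-zero module $E$ is *$\theta$-semistable* if $\theta(E)=0$ and $\theta(E')\le0$ for all $0\ne E'\subsetneq E$. It is *$\theta$-stable* if these inequalities are strict. We call $\theta\in\gamma^\perp$ *generic* if it vanishes only on classes proportional to $\gamma$.

If $r(\gamma)>0$, then $\theta\in\gamma^\perp$ is determined by its restriction $\zeta$ to $\mathbb Z^{Q_0}$, which is the parameter of [NN]. We say that $\zeta$ *lies on a wall for $\gamma$* if some $\theta$-semistable module of class $\gamma$ has a submodule $E'$ with $\theta(E')=0$ whose class is not proportional to $\gamma$.

### 1.3. Small resolutions and the star quiver

Let $Y$ be a toric crepant resolution of $x_1x_2=x_3^{n_0}x_4^{n_1}$, where $n=n_0+n_1\geq2$. Perverse coherent systems on $Y$ are the $\tilde A$-modules for a certain pair $(Q,\omega)$, and $r$ is the rank [NN, §3.1; Na1, §1]. Here $Q$ is the double of the cyclic quiver with $n$ vertices, with loops at some vertices. The number of vertices without a loop is even.

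A positive real root of the cyclic quiver is called *odd* or *even* according to the sum of its coordinates at the vertices without a loop. For the conifold, $n=2$ and there are no loops. Its real roots $(m+1,m)$, $(m,m+1)$ are odd, and its imaginary roots are $(m,m)$.

We use the following classification.

**Proposition 1.1** ([NN, Theorem 3.5, Lemma 3.7], [Na1, §2]). *The dimension vector of a stable $A$-module is a positive root. If $\alpha$ is an odd real root and $\zeta\in\alpha^\perp$ is generic, there is exactly one $\zeta$-stable $A$-module, and it is rigid.*

It is enough to know the second assertion for torus-fixed modules. Indeed, the moduli space is projective over an affine cone, so each connected component contains a fixed point, and a rigid module is an isolated point.

A *star quiver* has a centre of class $(1,0)$ and leaves with classes $(0,\alpha)$, $0\neq\alpha\in\mathbb N^{Q_0}$, finitely many for each $\alpha$. There are $\alpha_0$ arrows from the centre to a leaf of class $\alpha$. A leaf may also carry one loop. The class of a representation is defined additively, so $\theta$-stability makes sense for representations.

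**Definition 1.2.** The star quiver $Q^\star$ of $Y$ has

- one leaf without a loop for each odd real root,
- one leaf with a loop for each even real root,
- $n$ leaves with a loop for each imaginary root, one of which is *marked*.

## 2. Schur roots and weights

Let $\Lambda$ be a lattice with a skew form. A *quiver over $\Lambda$* is a quiver $P$ with an additive map $\mathrm{cl}$ from dimension vectors to $\Lambda$ such that
$$\chi(k,k')-\chi(k',k)=\langle\mathrm{cl}\,k,\mathrm{cl}\,k'\rangle .$$
We allow infinitely many vertices, but only finitely many dimension vectors of each class. Star quivers are examples.

### 2.1. Generic representations

A *Schur root* is the dimension vector $k$ of a brick. The generic representation of dimension $k$ is then a brick, and $\chi(k,k)\le1$. If $\chi(k,k)=1$, the brick is unique and rigid. Otherwise $k$ is *imaginary*: no brick of dimension $k$ is rigid, and no orbit is open.

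We recall three standard facts. In the first two the quiver is acyclic.

**(F1)** The indecomposable summands of a generic representation are bricks [Ka].

**(F2)** Suppose $k\neq0$ has connected support and $\chi(k,e_i)+\chi(e_i,k)\le0$ for all vertices $i$. Then $k$ is a multiple of an imaginary Schur root. For the Kronecker quiver with $c\geq3$ arrows, every dimension vector $k$ with $\chi(k,k)<0$ is a Schur root [Ka].

**(F3)** Let $R_1,\dots,R_l$ be pairwise non-isomorphic $\theta$-stable representations of a quiver. Their extension closure is equivalent to the category of nilpotent representations of the quiver with $\dim\operatorname{Ext}^1(R_i,R_j)$ arrows $i\to j$ [Ga, Ri].

**Lemma 2.1** (Schofield [Sc]). *Let $M$ be a generic representation whose dimension vector is a Schur root. Then $\langle M',M\rangle>0$ for all $0\ne M'\subsetneq M$.*

*Proof.* Put $M''=M/M'$. The variety of representations equipped with a subrepresentation of the dimension of $M'$ dominates the representation space. The difference of their dimensions is $\chi(M',M'')$, so this number is non-negative. Since $M$ is a brick, $\operatorname{Hom}(M'',M')=0$ and $\operatorname{Ext}^1(M'',M')\ne0$. Hence $\chi(M'',M')<0$. ∎

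### 2.2. Weights

A *weight* is a function $\Lambda\to\mathbb N\cup\{\infty\}$. Weights are pushed forward along maps of lattices by summing over fibres.

**Definition 2.2.**

(1) Let $\Sigma$ be a set of pairwise non-isomorphic bricks in $\mathcal D$, with classes in $\Lambda$. Put $a_\Sigma(\gamma)=\infty$ if $\Sigma$ has a non-rigid member of class $\gamma$. Otherwise $a_\Sigma(\gamma)$ is the number of members of class $\gamma$.

(2) Let $\mathcal R$ be a set of Schur roots of a quiver over $\Lambda$. A class $\gamma$ is *movable* for $\mathcal R$ if there are $k,k'\in\mathcal R$ of class $\gamma$ with $\chi(k,k')<\delta_{k,k'}$. It is *free* if it is a sum of one or more movable classes proportional to $\gamma$. Put $h_{\mathcal R}(\gamma)=\infty$ if $\gamma$ is free. Otherwise $h_{\mathcal R}(\gamma)$ is the number of elements of $\mathcal R$ of class $\gamma$.

(3) Let $a$ be a weight. The quiver $P(a)$ has $a(\gamma)$ vertices of class $\gamma$ if $a(\gamma)<\infty$, and one such vertex with a loop if $a(\gamma)=\infty$. Between distinct vertices there are $\max(0,-\langle\gamma_i,\gamma_j\rangle)$ arrows $i\to j$. Put $\mathsf Sa=h_{\mathcal R}$, where $\mathcal R$ consists of all Schur roots of $P(a)$.

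In particular, the class of an imaginary root in $\mathcal R$ is movable. The weight $h_{\mathcal R}$ increases with $\mathcal R$, and $a\le\mathsf Sa$.

### 2.3. Substituting stable representations for vertices

Assume that the skew form on $\Lambda$ is given by two integral linear forms $r,w$ as in (1.1). Let $\Lambda_0\subset\Lambda$ be a saturated sublattice on which $(r,w)$ is injective. Two of its non-zero elements pair to zero if and only if they are proportional.

For a finite family $\beta=(\beta_i)$ in $\Lambda_0$ with $w(\beta_i)>0$, let $P_\beta$ be the acyclic quiver with $\max(0,-\langle\beta_i,\beta_j\rangle)$ arrows $i\to j$.

**Lemma 2.3.** *Let $m$ be a Schur root of $P_\beta$ of class $\gamma$. Let $J$ be a non-empty set of vertices in its support whose classes lie on one ray. Replace $J$ by a set $J'$ of vertices of dimension one, whose classes lie on this ray and have sum $\sum_{j\in J}m_j\beta_j$. Then the new dimension vector is a sum of Schur roots, each of which has class proportional to $\gamma$ and support meeting $J'$.*

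*Proof.* Let $\rho$ be the primitive vector on the ray, and write $\beta_j=p_j\rho$. Form a third quiver by replacing $J$ with one vertex of class $\rho$, carrying the space
$$V=\bigoplus_{j\in J}\mathbb C^{m_j}\otimes\mathbb C^{p_j}\cong\bigoplus_{j\in J'}\mathbb C^{p_j}.$$
The three representation spaces are thereby identified. Let $X$ be a generic point and put $\theta=-\langle\,\cdot\,,\gamma\rangle$. By Lemma 2.1, $X$ is $\theta$-stable for the old quiver.

For $U\subset V$, let $g(U)$ be the maximum of $\theta$ over the subrepresentations of $X$, for the third quiver, whose component in $V$ is $U$. Such subrepresentations exist because the quiver is acyclic. Those with $U=0$ or $U=V$ are subrepresentations for the old quiver, so $g(0)=g(V)=0$. Taking sums and intersections gives
$$g(U)+g(U')\le g(U\cap U')+g(U+U').$$

By $GL(V)$-symmetry, the value of $g(U)$ for fixed $U$ and generic $X$ depends only on $d=\dim U$. Call it $g_d$. Choose a basis of $V$ adapted to $J'$. We may assume that all coordinate subspaces take these generic values. The inequality then says that $d\mapsto g_d$ is convex, so $g_d\le0$ for all $d$. Hence $X$ is $\theta$-semistable for the new quiver.

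Its indecomposable summands are bricks by (F1). They have $\theta=0$, so their classes are proportional to $\gamma$. A summand missing $J'$ would be a proper direct summand for the old quiver, which is impossible. ∎

Let $P$ be a quiver over $\Lambda$, and let $\theta$ be a linear form vanishing on $\Lambda_0$. Denote by $\mathrm{St}(\theta)$ the set of dimension vectors of $\theta$-stable representations, and by $\mathrm{Br}(\theta)$ that of $\theta$-semistable bricks. Call a $\theta$-stable representation $R$ *linked* if $\operatorname{Ext}^1(R,R')\neq0$ for some $\theta$-stable $R'$ of the same class, possibly $R'=R$. The classes of linked representations are exactly the movable classes for $\mathrm{St}(\theta)$.

**Lemma 2.4.** *A free class for $\mathrm{St}(\theta)$ is the sum of the classes of pairwise non-isomorphic linked representations on its ray.*

*Proof.* Write the class as a sum of proportional movable classes, and let $\beta$ occur $\nu$ times. If $\beta$ is the class of a non-rigid stable representation, there are infinitely many of these, and we take $\nu$ of them.

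Otherwise there are rigid stable representations $R\not\cong R'$ of class $\beta$ with a non-split extension. This extension is a semistable brick, and its dimension vector $k$ satisfies $\chi(k,k)\le0$. Every dimension vector of a subrepresentation of the generic representation of dimension $k$ also occurs in $R\oplus R'$. So a proper non-zero one with $\theta=0$ would have class $\beta$, contrary to Lemma 2.1. Hence the generic representation is stable and non-rigid. We take $\lfloor\nu/2\rfloor$ such representations, together with $R$ if $\nu$ is odd.

The non-rigid representations are chosen from infinite families, so all choices can be made distinct. ∎

**Proposition 2.5.** *Let $\pi\colon\Lambda'\to\Lambda_0$ be a map of lattices, and give $\Lambda'$ the induced skew form. Let $a$ be a weight on $\Lambda'$ with finite support, on which $w\circ\pi>0$. Then*
$$\pi_*a\le h_{\mathrm{St}(\theta)}\quad\Longrightarrow\quad\pi_*\mathsf Sa\le h_{\mathrm{Br}(\theta)} .$$

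*Proof.* We first note a consequence of (F3). Let $R_i$ be pairwise non-isomorphic stable representations of classes $\beta_i$. Since
$$\dim\operatorname{Ext}^1(R_i,R_j)-\dim\operatorname{Ext}^1(R_j,R_i)=-\langle\beta_i,\beta_j\rangle,$$
their Ext quiver contains $P_\beta$. Thus a Schur root $m$ of $P_\beta$ gives a semistable brick in which $R_i$ has multiplicity $m_i$. Its dimension vector $k(m)\in\mathrm{Br}(\theta)$ satisfies
$$\chi(k(m),k(m'))\le\chi(m,m').\tag{2.1}$$

Call a vertex of $P(a)$ *soft* if the image of its class is free for $\mathrm{St}(\theta)$. Vertices with a loop are soft. By hypothesis, we can assign pairwise non-isomorphic stable representations $R_i$ of the appropriate classes to the other vertices. None of these $R_i$ is linked.

*Claim. If a Schur root of $P(a)$ has a soft vertex in its support, the image of its class is free for $\mathrm{Br}(\theta)$.*

In a generic representation each loop has distinct eigenvalues. Splitting each vertex with a loop into its eigenlines does not change the endomorphism algebra, and gives a Schur root of some $P_\beta$.

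Apply Lemma 2.3 to the soft vertices on one ray, with $J'$ supplied by Lemma 2.4. In each resulting summand, repeat this for another ray that still has soft vertices to be replaced, and so on. The class becomes a sum of proportional classes of vectors $k=k(m)$. In each of them some linked $R$ has multiplicity one. It remains to show that such a class is movable.

Choose $R'$ as in the definition of linked, with $R'=R$ if $R$ is not rigid. If $R'$ occurs in $m$, the Ext quiver has an extra arrow on the support of $m$. Then $\chi(k,k)<\chi(m,m)\le1$, so $k$ is imaginary.

If $R'$ does not occur, substituting it for $R$ gives $k'\in\mathrm{Br}(\theta)$ of the same class. If $R'$ is not rigid, then $k'$ is imaginary by the previous case. If both are rigid, then
$$\chi(k-k',k-k')=2+2\dim\operatorname{Ext}^1(R,R')\ge4 .$$
Since $\chi(k,k')=\chi(k',k)$, we get $2\chi(k,k')\le1+1-4<0$. This proves the claim.

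By the claim and (2.1), a movable class for $P(a)$ has free image. Hence so does a free class. Now suppose $\gamma\in\Lambda_0$ is not free for $\mathrm{Br}(\theta)$. Then $\pi_*\mathsf Sa(\gamma)$ is the number of Schur roots $m$ of $P(a)$ lying over $\gamma$, and none of them meets a soft vertex.

The map $m\mapsto k(m)$ is injective on these roots. Otherwise two bricks with different stable factors would have the same dimension vector. That vector would be imaginary, and $\gamma$ would be free. ∎

## 3. A wall-crossing inequality

### 3.1. Two simple objects

A *pair* consists of bricks $S_1,S_2$ in $\mathcal D$, or in its opposite, with no maps between them and with $\operatorname{Ext}^{<0}(S_i,S_j)=0$ for all $i,j$. Their extension closure $\mathcal W$ is the heart of a bounded t-structure on the triangulated category that they generate. We order them so that
$$\dim\operatorname{Ext}^1(S_1,S_2)=c+e,\qquad\dim\operatorname{Ext}^1(S_2,S_1)=e,\qquad c\ge0 .$$
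A slope on $\mathcal W$ is *positive* if $S_1$ has the larger slope, and *negative* if $S_2$ has. Let $a^-$ be the weight on $K(\mathcal W)=\mathbb Z^2$ of the set of negatively stable objects.

Call $\gamma$ *large* if it is a sum of classes $\gamma_i$ with $\langle\gamma_i,\gamma\rangle=0$ that are movable for the Schur roots of $P(a^-)$. For $c>0$ this means $\mathsf Sa^-(\gamma)=\infty$. For $c=0$ the only arrows of $P(a^-)$ are loops, so it means that $\gamma$ is a sum of classes where $a^-=\infty$.

We shall prove the following for every $\gamma=p[S_1]+q[S_2]$.

> $(*)$ If a positively semistable brick of class $\gamma$ exists and $\gamma$ is not large, then this brick is unique and rigid, and $\gamma$ is the class of a Schur root of $P(a^-)$.

Passing to the opposite category exchanges $S_1$ and $S_2$ and preserves $(*)$.

For $0\le j\le e$, a $j$-dimensional subspace of $\operatorname{Ext}^1(S_2,S_1)$ gives a negatively stable object
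$$0\to S_1^{\oplus j}\to G_j\to S_2\to0 .$$
It is not rigid if $0<j<e$. Indeed, the image of $\operatorname{Ext}^1(S_2,S_1^{\oplus j})$ in $\operatorname{Ext}^1(G_j,S_1^{\oplus j})$ has dimension at least $ej-j^2$. The latter space injects into $\operatorname{Ext}^1(G_j,G_j)$, since $\operatorname{End}G_j\to\operatorname{Hom}(G_j,S_2)$ is onto.

**Lemma 3.1.** *Suppose $S_1$ is rigid and $q>0$. There is a pair $(S_1',S_2')$ with the same $c,e$, in which $S_2'=S_1[-1]$ and $S_1'$ is rigid if and only if $G_e$ is. The class $\gamma$ has coordinates $(q,(c+e)q-p)$ for this pair. The two pairs have the same positively semistable objects of class $\gamma$, and $(*)$ for the new pair implies $(*)$ for the old one.*

*Proof.* The two simple tilts of $\mathcal W$ at $S_1$ have simple objects $\{S_1',S_1[-1]\}$ and $\{G_e,S_1[1]\}$, where
$$0\to S_2\to S_1'\to S_1^{\oplus(c+e)}\to0$$
is the universal extension [KQ, §5]. Call these hearts $\mathcal W'$ and $\mathcal W''$.

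Let $T$ be the spherical twist along $S_1$, so that $T(S_1[1])=S_1[-1]$. We have $\operatorname{Hom}(G_e,S_1)=\operatorname{Ext}^1(G_e,S_1)=0$. By duality, $\mathbf R\!\operatorname{Hom}(S_1,G_e)=\mathbb C^e\oplus\mathbb C^{c+e}[-1]$. The triangle defining $T$ now gives $TG_e=S_1'$. Hence $T\mathcal W''=\mathcal W'$. The numbers $c,e$ are unchanged because $\dim\operatorname{Hom}(S_1',S_1)=c+e$ and $\langle S_2',S_1'\rangle=c$.

Regard the two slopes as stability conditions in the sense of [Br1]. For the positive one, $S_1$ has maximal phase, and rotating past it gives the positive stability on $\mathcal W'$. This proves the assertion on semistable objects. For the negative one, $S_1$ has minimal phase, and rotating past it gives the stability on $\mathcal W''$ in which $S_1[1]$ has maximal phase. Applying $T$, we see that the negatively stable objects of $\mathcal W'$ are $S_1[-1]$ and the $TG$, where $G\ne S_1$ is negatively stable in $\mathcal W$.

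The new quiver is therefore obtained from $P(a^-)$ by reversing the arrows at the source $S_1$. The reflection functor [BGP] matches the Schur roots other than this vertex and preserves the Euler form. It also preserves their classes, because $[TG]=[G]-\langle S_1,G\rangle[S_1]$. The class of the exceptional vertex is not movable and is different from $\gamma$. The last assertion follows. ∎

**Proposition 3.2.** *The statement $(*)$ holds.*

*Proof.* We use induction on $p+q$, and may assume $p\ge q$. If $q=0$, the brick is $S_1$ and $(*)$ is clear. Let $q\ge1$. Then $c+e\ge1$, since a brick is indecomposable.

We shall use the following observation.

> $(\dagger)$ Let $G,G'$ be negatively stable, with $G$ non-rigid and $\langle G,G'\rangle\ne0$. Then $d[G]+d'[G']$ is large for $0<d'\le d$.

To see this for $d'<d$, take a loop with distinct eigenvalues on $\mathbb C^d$, and one arrow between $\mathbb C^d$ and $\mathbb C^{d'}$ whose maximal minors in the eigenbasis are all non-zero. This is a brick, and it is not rigid because the eigenvalues can vary. For $d'=d$, the class is $d$ times that of the imaginary Schur root $(1,1)$.

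*Case 1: $S_1$ is not rigid.* If $c\ge1$, apply $(\dagger)$ to $S_1,S_2$. Let $c=0$. If $S_2$ or $G_1$ is not rigid, then
$$\gamma=p[S_1]+q[S_2]=(p-q)[S_1]+q[G_1]$$
is large. Otherwise $e=1$. Lemma 3.1 in the opposite category reduces us to a pair of rigid objects with $c+e=1$. For such a pair, with $p\ge q\geq1$, Lemma 3.1 gives the coordinates $(q,q-p)$. They must be non-negative, so the second is $0$, and we are done.

*Case 2: $S_1$ is rigid and $2p>(c+e)q$.* Lemma 3.1 decreases $p+q$.

*Case 3: $q\le p\le(c+e)q/2$.* We show that $\gamma$ is large.

- If $c=0$, then $e\geq2$ and $q\le p\le(e-1)q$. So $\gamma$ is a sum of $q$ classes $[G_j]$ with $0<j<e$.
- If $p=q$ and $e\ge2$, then $\gamma=q[G_1]$.
- If $c\ge1$ and $q<p\le eq$, put $j=\lceil p/q\rceil-1$. Then $0<j<e$, and $(\dagger)$ applies to $\gamma=q[G_j]+(p-jq)[S_1]$.

In the remaining cases $c\ge1$. Either $p>eq$, which forces $e<c$, or $p=q$ and $e\le1$. We may ignore any loops at the vertices used below, since adding loops preserves Schur roots and decreases $\chi$.

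- If $c\ge3$, then $e\le c-1$ and $1\le p/q\le c-\frac12$. Hence $p^2+q^2<cpq$, and (F2) applies to the vertices $S_1,S_2$.
- If $c=2$, then $e\le1$ and $p\le3q/2$, and $p=q$ if $e=0$. Give $S_1,G_1,S_2$ the dimensions $q,\ p-q,\ 2q-p$, omitting $G_1$ if $e=0$. Any two of these vertices are joined by two arrows, and each dimension is at most the sum of the other two. So (F2) applies.
- If $c=1$, then $e\geq1$, and hence $e=1$ and $p=q$. The Schur roots $e_{S_1}+e_{S_2}$ and $e_{G_1}$ have the same class and Euler pairing $-1$. This class is movable, and $\gamma$ is a multiple of it. ∎

### 3.2. Spectra

Fix an integer $N$. A *block* is the extension closure of a set of pairwise Hom-orthogonal bricks in $\tilde A\text{-mod}$, each with $w>0$ and total dimension at most $N$. It is an abelian category of finite length whose simple objects are these bricks [Ri]. The group $K(\mathcal W)$ of a block is free on its simple objects, so an effective class has a *length* and a *support*.

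A *slope* on a block $\mathcal W$ is a function $\mu=\eta/w$, with $\eta$ a real linear form on $K(\mathcal W)$. Its *slices* are the blocks generated by the $\mu$-stable objects of total dimension at most $N$ and of one given slope. The length of an object in a slice is smaller than its length in $\mathcal W$, unless all its composition factors in $\mathcal W$ have the same slope.

**Definition 3.3.** The *spectra* of a block $\mathcal W$ are the sets of bricks obtained by finitely many nested applications of the following rules.

1. If every brick of total dimension at most $N$ is simple, the set of simple objects is a spectrum.
2. Given a slope $\mu$ and a spectrum of each slice, their union is a spectrum. We say that it *refines* $\mu$.

**Lemma 3.4.**

1. *Spectra exist, and each contains all simple objects.*
2. *A spectrum restricts to a spectrum of any Serre subcategory.*
3. *If $\mathcal W$ has at least two simple objects, every spectrum refines a non-constant slope.*
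4. *Suppose $\mathcal W$ has finitely many simple objects. If $\mu'$ is close enough to $\mu$, a spectrum refining $\mu'$ also refines $\mu$.*

*Proof.* (1) Choose a slope taking distinct values on the simple objects. A non-simple brick has two non-isomorphic composition factors, so its length drops in a slice. After at most $N$ repetitions, rule 1 applies. A simple object is stable for every slope.

(2) The slices of a Serre subcategory are Serre subcategories of the slices.

(3) A constant slope has the single slice $\mathcal W$, so such steps can be omitted. A spectrum given by rule 1 refines every slope.

(4) Only finitely many effective classes have total dimension at most $N$. For $\mu'$ near $\mu$, strict inequalities between their slopes persist. So the slices of $\mu'$ are obtained by slicing those of $\mu$. ∎

For a weight $a$ on $K(\mathcal W)$, put $\bar a(\gamma)=\infty$ if $\gamma$ is a sum of classes where $a=\infty$, and $\bar a(\gamma)=a(\gamma)$ otherwise.

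**Proposition 3.5.** *If the skew form vanishes on $\mathcal W$, then $\bar a_\Sigma$ is independent of the spectrum $\Sigma$.*

*Proof.* We treat $\bar a_\Sigma(\gamma)$ by induction on the length of $\gamma$, for all such blocks at once. By Lemma 3.4(2), we may assume that the simple objects of $\mathcal W$ are the $l$ members of the support of $\gamma$. If $l=1$, there is only one spectrum.

Let $l=2$. Suppose $\Sigma$ refines the positive slope and $\Sigma'$ the negative one. The members of $\Sigma$ are positively semistable bricks, and $\Sigma'$ contains all negatively stable objects of total dimension at most $N$. Proposition 3.2 with $c=0$ gives $a_\Sigma\le\bar a_{\Sigma'}$. The two slopes play symmetric roles, so $\bar a_\Sigma=\bar a_{\Sigma'}$. Two spectra refining the same slope are compared through a third one refining the opposite slope.

Let $l\ge3$, and suppose $\Sigma,\Sigma'$ refine the same non-constant slope $\mu$. A semistable object of class $\gamma$ has smaller length in its slice. Apply the induction hypothesis in that slice and push forward to $K(\mathcal W)$. This gives $a_\Sigma(\gamma)\le\bar a_{\Sigma'}(\gamma)$, and similarly with $\Sigma,\Sigma'$ exchanged. Together with the hypothesis for shorter classes, we get $\bar a_\Sigma(\gamma)=\bar a_{\Sigma'}(\gamma)$.

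Thus $\bar a_\Sigma(\gamma)$ is a function of the non-constant slope $\mu$. It is locally constant by Lemma 3.4(4). The non-constant slopes form the complement of a line in $\mathbb R^l$, which is connected. ∎

### 3.3. Crossing a wall

Let $\mathcal W$ be any block, and let $\Sigma_\pm$ be spectra refining the slopes $\pm r/w$. Take classes in $\mathbb Z^2$ by means of $(r,w)$. Let $a_-$ be the weight of $\Sigma_-$, and $a_+^L$ the weight of the members of $\Sigma_+$ of length at most $L$ in $\mathcal W$. Consider the assertion
$$a_+^L\le\mathsf Sa_-\quad\text{for all }\mathcal W\text{ and }\Sigma_\pm .\tag{$\mathrm W_L$}$$

We first explain how it is used along a path. Let $\mathcal C$ be either $\tilde A\text{-mod}$ with $\Lambda=\mathbb Z\oplus\mathbb Z^{Q_0}$, or a block with finitely many simple objects with $\Lambda=K(\mathcal C)$. We order $\Lambda$ coordinatewise. Choose a real linear form $\eta$ such that $(r,w,\eta)$ is injective on $\Lambda$, and put
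$$\mu_s=(sr+\eta)/w\qquad(s\in\mathbb R).$$

An object with $w>0$ and slope $\phi$ is called $\mu_s$-(semi)stable if it is so for $\theta=sr+\eta-\phi w$. The map $(r,w)$ is injective on $\Lambda_0=\ker\theta$. Since $0\le r\le w$ on objects, every non-zero object with $\theta=0$ has $w>0$. So the slices of $\mu_s$ are blocks.

Call $s$ *critical* if two effective classes with $w>0$, total dimension at most $N$ and different $r/w$ have the same slope $\mu_s$. There are finitely many critical values, and the slices are constant on each complementary interval. Choose spectra of the slices for each interval, and let $b_s$ be the weight on $\Lambda$ of their union.

Finally, let $P$ be a quiver over $\Lambda$ whose vertices have non-zero effective classes. Let $h_s$ be the weight of its set of $\mu_s$-stable dimension vectors.

**Lemma 3.6.** *Assume $(\mathrm W_L)$. Let $|\gamma|\le N$, and suppose that at each critical value all semistable objects of class $\le\gamma$ have length at most $L$ in their slices. If $b_s\le h_s$ on classes $\le\gamma$ for one non-critical $s$, the same holds for all larger non-critical $s$.*

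*Proof.* It suffices to cross one critical value $s$. Fix a slice $\mathcal W$ of $\mu_s$, with form $\theta$ and lattice $\Lambda_0$ as above. All inequalities below are on the classes $\le\gamma$ in $\Lambda_0$.

Increasing the parameter by $\epsilon$ changes the stability form of a class $\beta$ by $-\epsilon\langle\,\cdot\,,\beta\rangle/w(\beta)$. By Lemma 2.1, a generic representation of $P$ that is stable at $s-\epsilon$ is stable at $s$. For the same reason, a generic semistable brick at $s$ is stable at $s+\epsilon$. Hence
$$b_{s-\epsilon}\le h_{s-\epsilon}\le h_{\mathrm{St}(\theta)},\qquad h_{\mathrm{Br}(\theta)}\le h_{s+\epsilon}.$$

On $\mathcal W$ we have $\mu_{s\pm\epsilon}=\phi\pm\epsilon r/w$. So the chosen spectra at $s\pm\epsilon$ give spectra $\Sigma_\pm$ of $\mathcal W$. Let $a$ be the restriction of $b_{s-\epsilon}$ to the classes under consideration. Only these classes enter the value of $\mathsf Sa_-$ at a class $\le\gamma$. By $(\mathrm W_L)$ and Proposition 2.5,
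$$b_{s+\epsilon}\le\mathsf Sa\le h_{\mathrm{Br}(\theta)}\le h_{s+\epsilon}.\qquad∎$$

**Proposition 3.7** (wall-crossing inequality). *The assertion $(\mathrm W_L)$ holds for all $L$.*

*Proof.* For $L=1$ it holds because $\Sigma_-$ contains the simple objects. Let $L\ge2$ and assume $(\mathrm W_{L-1})$.

It suffices to bound the weight of each finite set of members of $\Sigma_+$ of length at most $L$. Let $\mathcal C$ be the Serre subcategory generated by their composition factors. Put $\Lambda=K(\mathcal C)$ and $\pi=(r,w)\colon\Lambda\to\mathbb Z^2$. Choose $\eta$ injective on $\Lambda$, and form the path $\mu_s$. Write $b_-$ and $b_+$ for $b_s$ with $s\ll0$ and $s\gg0$. By Lemma 3.4(4), the corresponding spectra refine $-r/w$ and $r/w$.

We first show that
$$b_+(\gamma)\le\mathsf Sb_-(\gamma)\quad\text{if $\gamma\in\Lambda$ has length at most $L$}.\tag{3.1}$$
We may assume $|\gamma|\le N$. If the support of $\gamma$ is a single object, (3.1) is clear.

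Suppose the support consists of two objects with different $r/w$. They form a pair with $c>0$, for which $r/w$ is the positive slope. Let $a$ be the restriction of its weight $a^-$ to classes $\le\gamma$. Proposition 3.2 gives $b_+(\gamma)\le\mathsf Sa(\gamma)$. We have $a\le b_-$, so Proposition 2.5, with $P=P(b_-)$ and $\theta=0$, gives $\mathsf Sa\le\mathsf Sb_-$.

In all other cases the members of the support never have a common slope $\mu_s$, since $(r,w)$ is not injective on their span. So every semistable object of class $\le\gamma$ has length at most $L-1$ in its slice. Apply Lemma 3.6 with $P=P(b_-)$. The vertices of $P$ are stable for all $s$, so $b_s\le h_s$ for $s\ll0$. For $s\gg0$ we obtain $b_+(\gamma)\le h_s(\gamma)\le\mathsf Sb_-(\gamma)$. This proves (3.1).

It remains to compare $b_\pm$ with the given spectra. The skew form vanishes on each slice of $\pm r/w$, so Proposition 3.5 applies to these slices.

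On the negative side it gives $\pi_*b_-\le h_{\mathrm{St}(0)}$ for the quiver $P(a_-)$. Hence $\pi_*\mathsf Sb_-\le\mathsf Sa_-$ by Proposition 2.5. Let $b_+^L$ be the restriction of $b_+$ to classes of length at most $L$. By (3.1),
$$\pi_*b_+^L\le\mathsf Sa_- .$$

On the positive side, let $\beta\in\mathbb Z^2$. Proposition 3.5 shows that either the weight of our finite set at $\beta$ is at most $\pi_*b_+^L(\beta)$, or $\beta$ is a sum of proportional classes where $\pi_*b_+^L=\infty$. In the second case $\mathsf Sa_-(\beta)=\infty$, because a sum of proportional free classes is free. The required bound follows in both cases. ∎

## 4. Counting invariants and walls

### 4.1. Comparison with a star quiver

In this subsection $(Q,\omega)$ is any symmetric quiver with potential.

**Theorem 4.1.** *Let $P$ be a star quiver. Suppose that for each primitive $\alpha\in\mathbb N^{Q_0}$ and each generic $\zeta\in\alpha^\perp$, one of the following holds:*

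- *there is no $\zeta$-stable $A$-module;*
- *there is exactly one, it is rigid, and its class is that of a leaf;*
- *$P$ has a leaf of class $\alpha$ with a loop.*

*Then, for every $\theta$, the class of a $\theta$-semistable $\tilde A$-module is the class of a $\theta$-semistable representation of $P$.*

*Proof.* By passing to stable factors, we may assume that the module $E$ is stable. Let $\gamma$ be its class. Stability of $E$ is an open condition on $\theta\in\gamma^\perp$, and the existence of a semistable representation of class $\gamma$ is a closed one. So we may assume that $\theta$ is generic. If $r(\gamma)=0$, the conclusion follows directly from the hypothesis.

Let $r(\gamma)>0$. Take $N=|\gamma|$, $\mathcal C=\tilde A\text{-mod}$ and $\eta=\theta$ in §3.3. Since $\theta$ is generic and $w(\gamma)>0$, the map $(r,w,\eta)$ is injective and $s=0$ is not critical.

Consider $s\ll0$. A module with $r>0$ and $v_0>0$ is destabilized by its submodule supported on $Q$. A module with $r>0$ and $v_0=0$ is a direct sum $S_\infty^{\oplus r}\oplus F$ with $w(F)=0$. It is semistable only if $F=0$, since otherwise $\eta(F)\neq0$.

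Each slice is therefore generated either by the rigid simple module $S_\infty$, or by stable $A$-modules for a generic $\zeta$. The hypothesis gives $b_s\le h_s$. By Proposition 3.7 and Lemma 3.6, $b_0(\gamma)\le h_0(\gamma)$.

The module $E$ is simple in its slice, so $b_0(\gamma)\ge1$. Hence $\gamma$ is a sum of classes of $\theta$-stable representations of $P$. Their direct sum is the required representation. ∎

### 4.2. The counting invariants

From now on $Y$ is as in §1.3. Put $t=-\mathbb L^{1/2}$, where $\mathbb L$ is the Lefschetz motive. We use the ring of motives of [MMNS, MN], in which $\operatorname{Exp}(\mathbb L^{j/2}y)=(1-\mathbb L^{j/2}y)^{-1}$.

Let $f$ be the function $\operatorname{tr}\omega$ on the space of $\theta$-semistable representations of $\tilde Q$ of class $\gamma$, and let $G_\gamma$ be the group of base changes. Put
$$\mathcal A_\theta(\gamma)=t^{\chi(\gamma,\gamma)}\,\frac{[f^{-1}(0)]-[f^{-1}(1)]}{[G_\gamma]} .$$
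For generic $\theta$, the motivic DT invariants $\Omega_\theta$ are defined by
$$1+\sum_{\theta(\gamma)=0}\mathcal A_\theta(\gamma)y^\gamma=\operatorname{Exp}\Big(\frac{t}{\mathbb L-1}\sum_{\theta(\gamma)=0}\Omega_\theta(\gamma)y^\gamma\Big).$$
If $\gamma$ is primitive, $\Omega_\theta(\gamma)$ is the virtual motive of the moduli space. Its value at $\mathbb L^{1/2}=1$ is the Euler characteristic weighted by the Behrend function [BBS]. In rank one this is the invariant of [NN].

The same definitions with $f=0$ give invariants $\Omega^\star_\theta(k)$ for dimension vectors $k$ of $Q^\star$. We need two published computations. The first is the formula of [MMNS] and [MN, Theorem 0.1]:
$$\sum_v\mathcal A_0(0,v)y^v=\operatorname{Exp}\Bigg(\frac{\sum_{\rm odd}t\,y^\alpha+\sum_{\rm even}\mathbb L\,y^\alpha+\sum_{\rm imaginary}\big((n-1)\mathbb L+\mathbb L^2\big)y^\alpha}{\mathbb L-1}\Bigg).\tag{4.1}$$

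The second is the theorem of Meinhardt and Reineke [MR]. It applies to a quiver without potential when the skew form vanishes on each slope. It says that $\Omega^\star_\theta(k)=0$ unless $k\in\mathrm{St}(\theta)$. In that case $\Omega^\star_\theta(k)$ is the normalized class of the compactly supported intersection cohomology of the coarse moduli space $M_\theta(k)$ of semistable representations.

For $Q^\star$ this space is projective over an affine cone, so its intersection cohomology is pure. With $d(k)=1-\chi(k,k)$, the class $t^{d(k)}\Omega^\star_\theta(k)$ is a function of $\mathbb L$. So the odd cohomology vanishes, and
$$\Omega^\star_\theta(k)=\sum_i\dim IH_c^{2i}(M_\theta(k))\;t^{2i-d(k)}.\tag{4.2}$$
Let $\epsilon(k)$ be the total dimension of $k$ at the marked leaves.

**Theorem 4.2.** *For every class $\gamma$ and every generic $\theta\in\gamma^\perp$,*
$$\Omega_\theta(\gamma)=\sum_{\substack{k\in\mathrm{St}(\theta)\\ \mathrm{cl}\,k=\gamma}}\mathbb L^{\epsilon(k)}\sum_i\dim IH_c^{2i}(M_\theta(k))\;t^{2i-d(k)} .$$
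*The parity of $d(k)$ depends only on $\gamma$. Hence $\Omega_\theta(\gamma)$, and also its value at $\mathbb L^{1/2}=1$, is non-zero if and only if $Q^\star$ has a $\theta$-stable representation of class $\gamma$.*

*Proof.* Work in the quantum torus with $y^\gamma y^{\gamma'}=t^{\langle\gamma,\gamma'\rangle}y^{\gamma+\gamma'}$, and in the analogous torus for $Q^\star$ with variables $x^k$. The substitution
$$x^k\mapsto\mathbb L^{\epsilon(k)}y^{\mathrm{cl}\,k}$$
is a ring homomorphism. It commutes with $\operatorname{Exp}$ on commuting variables.

The potential does not involve the framing arrow. So the series of all representations of $\tilde Q$ is the product of (4.1) with $\sum_r t^{r^2}y^{(r,0)}/[GL_r]$, in this order. The series for $Q^\star$ factors in the same way. A leaf contributes $\operatorname{Exp}(tx/(\mathbb L-1))$ if it has no loop, and $\operatorname{Exp}(\mathbb Lx/(\mathbb L-1))$ if it has one. By (4.1) and Definition 1.2, the substitution takes the series of $Q^\star$ to that of $\tilde Q$.

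Both series are ordered products of their semistable series for the slope $\theta/|\cdot|$. This is the Harder–Narasimhan recursion; see [Re], and [MMNS] for potentials that, like $\omega$, are linear in a set of arrows. Such a factorization is unique, so the factors of slope zero correspond. Since $\theta$ is generic, classes of equal slope are proportional, and (4.2) applies. The formula follows.

Finally, modulo $2$ we have
$$d(k)\equiv1+r+rv_0+\sum_{\text{odd leaves }\ell}k_\ell\equiv1+r+rv_0+\sum_{i\text{ without a loop}}v_i .\qquad∎$$

### 4.3. Classification of walls

**Theorem 4.3.** *Let $\gamma$ be a non-zero class of any rank, and let $\theta(\gamma)=0$. The following are equivalent.*

1. *There is a $\theta$-semistable perverse coherent system of class $\gamma$.*
2. *The quiver $Q^\star$ has a $\theta$-semistable representation of class $\gamma$.*

*If $\theta$ is generic, they are also equivalent to:*

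3. *$\gamma$ is a sum of classes $\gamma_i$ proportional to $\gamma$ with $\Omega_\theta(\gamma_i)\ne0$.*

*In particular, for $\gamma$ primitive and $\theta$ generic, the moduli space is non-empty if and only if its numerical DT invariant is non-zero.*

*Proof.* By Proposition 1.1, $Q^\star$ satisfies the hypothesis of Theorem 4.1. So (1) implies (2).

For the converse, we may pass to stable factors and assume that the representation is stable. It remains stable for generic $\theta'\in\gamma^\perp$ near $\theta$. By Theorem 4.2, $\Omega_{\theta'}(\gamma)\ne0$. By the definition of $\Omega$, the class $\gamma$ is then a sum of classes $\gamma_i$ with $\theta'(\gamma_i)=0$ and $\mathcal A_{\theta'}(\gamma_i)\ne0$.

We check that such a class contains a semistable module. By the proof of Theorem 4.2, $\mathcal A_{\theta'}(\gamma_i)$ is a non-zero rational function of $\mathbb L^{1/2}$. Its Hodge realization is, up to normalization, the class of the compactly supported equivariant vanishing cycle cohomology of $f$. This follows from [BBS], applied to the smooth framed moduli spaces that approximate the semistable stack; see [DM] for this approximation. Thus $f$ has a critical point, which is a $\theta'$-semistable $\tilde A$-module.

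The direct sum of these modules has class $\gamma$, and it is $\theta$-semistable when $\theta'$ is close enough to $\theta$. So (2) implies (1). The equivalence of (2) and (3), and the last assertion, follow from Theorem 4.2. ∎

Condition (2) can be decided numerically. Call a non-zero dimension vector $k$ of $Q^\star$ *admissible* if it has no decomposition $k=k^1+\dots+k^l$, $l\geq2$, into admissible vectors with
$$\frac{\theta(k^1)}{|\mathrm{cl}\,k^1|}>\dots>\frac{\theta(k^l)}{|\mathrm{cl}\,k^l|},\qquad\sum_{i<j}\chi(k^i,k^j)=0 .$$
This is a finite recursion. A Harder–Narasimhan stratum has codimension $-\sum_{i<j}\chi(k^i,k^j)$. So $k$ is admissible if and only if it is the dimension vector of a representation that is semistable for this slope [Re].

**Theorem 4.4.** *Let $\gamma=(r,v)$ with $r\ge1$. Let $\zeta\in\mathbb R^{Q_0}$, and let $\theta\in\gamma^\perp$ extend $\zeta$. Then $\zeta$ lies on a wall for $\gamma$ if and only if there are admissible vectors $k',k''$ such that*
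$$\mathrm{cl}\,k'+\mathrm{cl}\,k''=\gamma,\qquad\theta(k')=0,\qquad\mathrm{cl}\,k'\notin\mathbb Q\gamma .$$

*Proof.* In a semistable system, a subobject with $\theta=0$ and its quotient are semistable. Conversely, a direct sum of $\theta$-semistable systems is $\theta$-semistable. So $\zeta$ lies on a wall if and only if $\gamma$ is the sum of two non-proportional classes of $\theta$-semistable systems. Apply Theorem 4.3 to each of them. ∎

For $r=1$, one of $k',k''$ is supported on leaves, so $\zeta$ is orthogonal to a root. These are the walls of [NN, Na1].

**Example 4.5.** On the conifold take $\gamma=(r;\,r+3,\,2)$ with $r\ge2$, and $\zeta=(1-\tau,\tau)$ with $\tau>2$. Only the leaves $(m,m-1)$ have $\zeta\le0$. Their dimensions for $m=1,2,3$ must be $(r,0,1)$ or $(r-1,2,0)$.

For $\tau<3$ neither vector is admissible. For $\tau>3$, a semistable representation of the first type is an embedding $W\subset\mathbb C^3$. One of the second type is a subspace $W\subset\mathbb C^2\otimes\mathbb C^2$ containing a given line spanned by a tensor of rank two. The two moduli spaces are $\mathrm{Gr}(r,3)$ and $\mathrm{Gr}(r-1,3)$. So for $\tau>3$ semistable systems exist exactly when $r\le4$.

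The moduli space of systems is larger. Let $I$ be the system $\mathcal O_Y\to\mathcal O_{\mathbb P^1}$ and let $C=\mathcal O_{\mathbb P^1}(2)$. Then $\dim\operatorname{Ext}^1(C,I)=1$ and $\dim\operatorname{Ext}^1(I,C)=4$. For $\tau$ slightly above $3$, the extensions of $I^{\oplus r}$ by $C$ give a family of stable systems parameterized by $\mathrm{Gr}(r,4)$. For $r=4$ the corresponding vector $(4,0,1)$ is not admissible, and the system is accounted for by $(3,2,0)$ instead.

**Remark 4.6.** Theorem 4.1 does not use a torus action. It does not, however, settle the case of a general flopping contraction. If an exceptional curve has a non-reduced zero-dimensional deformation space, the theorem requires a loop at its leaf. It then gives only a necessary condition for the existence of semistable systems, and we have not determined the walls in that case.

## References

[BBS] K. Behrend, J. Bryan, B. Szendrői, *Motivic degree zero Donaldson–Thomas invariants*, Invent. Math. 192 (2013).

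[BGP] I. Bernstein, I. Gelfand, V. Ponomarev, *Coxeter functors and Gabriel's theorem*, Russian Math. Surveys 28 (1973).

[Br1] T. Bridgeland, *Stability conditions on triangulated categories*, Ann. of Math. 166 (2007).

[Br2] T. Bridgeland, *Scattering diagrams, Hall algebras and stability conditions*, arXiv:1603.00416.

[CDP] W.-y. Chuang, D.-E. Diaconescu, G. Pan, *Rank two ADHM invariants and wallcrossing*, arXiv:1002.0579.

[CR] A. Cazzaniga, A. Ricolfi, *Framed motivic Donaldson–Thomas invariants of small crepant resolutions*, arXiv:2004.07837.

[De] F. Denef, *Supergravity flows and D-brane stability*, JHEP 08 (2000), 050.

[DM] B. Davison, S. Meinhardt, *Cohomological Donaldson–Thomas theory of a quiver with potential and quantum enveloping algebras*, Invent. Math. 221 (2020).

[Ga] P. Gabriel, *Indecomposable representations II*, Symposia Math. XI (1973).

[JS] D. Joyce, Y. Song, *A theory of generalized Donaldson–Thomas invariants*, Mem. Amer. Math. Soc. 217 (2012).

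[Ka] V. Kac, *Infinite root systems, representations of graphs and invariant theory*, I, Invent. Math. 56 (1980); II, J. Algebra 78 (1982).

[Ke] B. Keller, *Deformed Calabi–Yau completions*, with an appendix by M. Van den Bergh, J. Reine Angew. Math. 654 (2011).

[KQ] A. King, Y. Qiu, *Exchange graphs and Ext quivers*, Adv. Math. 285 (2015).

[MMNS] A. Morrison, S. Mozgovoy, K. Nagao, B. Szendrői, *Motivic Donaldson–Thomas invariants of the conifold and the refined topological vertex*, Adv. Math. 230 (2012), arXiv:1107.5017.

[MN] A. Morrison, K. Nagao, *Motivic Donaldson–Thomas invariants of toric small crepant resolutions*, arXiv:1110.5976.

[MR] S. Meinhardt, M. Reineke, *Donaldson–Thomas invariants versus intersection cohomology of quiver moduli*, J. Reine Angew. Math. 754 (2019).

[Na1] K. Nagao, *Derived categories of small toric Calabi–Yau 3-folds and curve counting invariants*, arXiv:0809.2994.

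[Na2] K. Nagao, *On higher rank Donaldson–Thomas invariants*, arXiv:1002.3608.

[NN] K. Nagao, H. Nakajima, *Counting invariant of perverse coherent sheaves and its wall-crossing*, arXiv:0809.2992.

[Re] M. Reineke, *The Harder–Narasimhan system in quantum groups and cohomology of quiver moduli*, Invent. Math. 152 (2003).

[Ri] C. M. Ringel, *Representations of K-species and bimodules*, J. Algebra 41 (1976).

[Sc] A. Schofield, *General representations of quivers*, Proc. London Math. Soc. 65 (1992).

[ST] P. Seidel, R. Thomas, *Braid group actions on derived categories of coherent sheaves*, Duke Math. J. 108 (2001).
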